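\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\title{Asymptotic solution of Harnack's problem for numerical surfaces of degree $d$ via bidouble covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider simply connected real surfaces with the Chern numbers of a surface of degree $d$ in $\mathbb{P}^3$, and determine the possible Betti numbers of their real loci up to $O(d^2)$.
In particular, the maximal number of components is $\frac{5}{12}d^3+O(d^2)$ and the maximal first Betti number is $\frac56 d^3+O(d^2)$.
For odd $d$, the extremal surfaces are homeomorphic to a surface of degree $d$.
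\end{abstract}

\section*{Introduction}

By Harnack's theorem, a real curve of genus $g$ has at most $g+1$ real components, and this number is attained for every $g$.
For surfaces, the role of Harnack's bound is played by the inequalities of Smith--Thom and Comessatti.
If $X$ is a simply connected real surface, they give
\begin{align}\label{SC}
b_0(X(\mathbb{R}))\leq \frac{11c_2-c_1^2}{24},\qquad
b_1(X(\mathbb{R}))\leq \frac{11c_2-c_1^2}{12}-1,
\end{align}
where Betti numbers are taken with coefficients in $\mathbb{Z}/2\mathbb{Z}$.
For a surface of degree $d$ in $\mathbb{P}^3$, the right hand sides are $\frac{5}{12}d^3+O(d^2)$ and $\frac56d^3+O(d^2)$.
It is a classical problem to decide how far such bounds are sharp (see the survey \cite{DK}).
One can ask this for hypersurfaces.
One can also ask it for the \emph{numerical surfaces of degree $d$}, that is, for all simply connected surfaces with the same Chern numbers.
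The second question was studied for $d=5$ by Bihan \cite{Bi1}.
In this paper, we answer it asymptotically as $d\to\infty$.

Let us describe the earlier asymptotic results.
Brugall\'e \cite{Br} constructed plane curves with asymptotically the maximal number of even ovals.
His curves show that (\ref{SC}) is asymptotically sharp for double planes, whose Chern slope $c_1^2/c_2$ tends to $\frac12$.
Together with a construction of Bihan \cite{Bi2}, they give surfaces in $\mathbb{P}^3$ with $b_0\sim\frac38d^3$ and surfaces with $b_1\sim\frac34d^3$ (see also Arnal \cite{A}).
To our knowledge, these are the best published constants, even for numerical surfaces.
For regular Jacobian elliptic surfaces, Bihan and Mangolte \cite{BM} found the maximal number of components, and it is asymptotically smaller than the bound (\ref{SC}).
We know of no earlier family of limit slope greater than $\frac12$ for which the first bound of (\ref{SC}) is asymptotically attained.
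We will attain both bounds at slope $1$, which is the limit slope of hypersurfaces (see Table 1).

\begin{table}[h]
\centering
\begin{tabular}{ccccc}
\toprule
Surfaces & $c_1^2/c_2$ & Bound (\ref{SC}) for $b_0/c_2$ & Constructed $b_0/c_2$ & Reference\\
\midrule
Jacobian elliptic & $0$ & $11/24$ & $5/12$ & \cite{BM}\\
Double planes & $1/2$ & $7/16$ & $7/16$ & \cite{Br}\\
Surfaces in $\mathbb{P}^3$ & $1$ & $5/12$ & $3/8$ & \cite{Bi2}, \cite{Br}\\
Bidouble covers & $1$ & $5/12$ & $5/12$ & Section 4\\
\bottomrule
\end{tabular}
\caption{Limit slopes and numbers of real components}
\end{table}

In fact, we obtain the whole asymptotic range of Betti numbers.
The limit points of the pairs $(b_0/d^3,b_1/d^3)$ for real numerical surfaces of degree $d\to\infty$ form exactly the pentagon with the vertices
\begin{align}\label{Vertices}
(0,0),\quad \Big(\frac13,0\Big),\quad \Big(\frac5{12},\frac16\Big),\quad \Big(\frac1{12},\frac56\Big),\quad \Big(0,\frac23\Big).
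\end{align}

Our surfaces are bidouble covers of $\mathbb{P}^1\times\mathbb{P}^1$ in the sense of Catanese \cite{C}.
We choose the branch curves so that the real locus is governed by the real roots of three polynomials in one variable with sum zero.
The reduction of real constructions to such a problem in one variable is an idea of Orevkov \cite{O}, which is also used in \cite{Br} and \cite{BM}.
Those works rely on the Riemann existence theorem.
In our case, explicit polynomials suffice.

The paper is organized in four sections.
Section 1 recalls the upper bounds.
In Section 2, we construct the triples of polynomials (Proposition \ref{PropTriple}).
In Section 3, we study the bidouble covers and compute their real Betti numbers (Theorem \ref{ThmReal}).
Section 4 contains the main results (Theorems \ref{ThmMinimal} and \ref{ThmMain}).

Thus, no argument which uses only simple connectedness and the Hodge numbers can lower the constants $\frac5{12}$ and $\frac56$.
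For odd $d$, the same holds for arguments which use the homeomorphism type of the complex surface (Corollary \ref{CorHomeo}).
We stress that our surfaces are not constructed as hypersurfaces.
We do not determine the maximal Betti numbers of surfaces in $\mathbb{P}^3$ themselves.

\section{Numerical surfaces of degree $d$}

In this section, we fix the terminology and recall the known restrictions.

A real surface is a smooth, projective, geometrically connected surface $X$ over $\mathbb{R}$.
Its Chern numbers, Hodge numbers and fundamental group are those of $X(\mathbb{C})$.
We write $e$ for the topological Euler characteristic and set
$$
b_i=b_i(X(\mathbb{R}))=\dim H_i(X(\mathbb{R}),\mathbb{Z}/2\mathbb{Z}).
$$
Since $X(\mathbb{R})$ is a closed surface, we have $b_2=b_0$ and $e(X(\mathbb{R}))=2b_0-b_1$.

Suppose that $X$ is simply connected.
Then the total Betti number of $X(\mathbb{C})$ is $c_2$.
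By Noether's formula $12\chi(\mathcal{O}_X)=c_1^2+c_2$, the Chern numbers determine the Hodge numbers, and $h^{1,1}=(5c_2-c_1^2)/6$.

\begin{prop}[Smith--Thom, Comessatti; see \cite{DK}]\label{PropSC}
A simply connected real surface satisfies
$$
2b_0+b_1\leq c_2,\qquad 2-h^{1,1}\leq 2b_0-b_1\leq h^{1,1}.
$$
\end{prop}

These inequalities imply (\ref{SC}). Set
$$
\Pi=\Big\{(\beta_0,\beta_1)\in\mathbb{R}^2\ \Big|\ \beta_0\geq0,\ \beta_1\geq 0,\ 2\beta_0+\beta_1\leq1,\ |2\beta_0-\beta_1|\leq\frac23\Big\}.
$$
This is the pentagon with the vertices (\ref{Vertices}).

\begin{cor}\label{CorUpper}
If $X$ is a simply connected real surface with $c_1^2\leq c_2$, then
$$
(b_0,b_1)\in\Big(c_2+\frac{c_2-c_1^2}{4}\Big)\Pi.
$$
\end{cor}

\begin{proof}
The factor is equal to $\frac32h^{1,1}$, and it is at least $c_2$.
So the assertion follows from Proposition \ref{PropSC}.
\end{proof}

\begin{df}
A numerical surface of degree $d$ is a simply connected smooth projective surface whose Chern numbers are those of a smooth surface of degree $d$ in $\mathbb{P}^3$, namely
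\begin{align}\label{ChernD}
c_1^2(d)=d(d-4)^2,\qquad c_2(d)=d(d^2-4d+6).
\end{align}
\end{df}

We do not require the surface to be minimal. We will use the identities
\begin{align}\label{ChernDiff}
c_2(d)-c_1^2(d)=4d^2-10d,\qquad 2c_1^2(d)-c_2(d)=d(d^2-12d+26),
\end{align}
and the fact that $\chi(\mathcal{O})=\binom{d-1}{3}+1$ for these surfaces.

\section{Triples of real polynomials}

In this section, we solve a problem about polynomials in one variable.

A \emph{triple} is a vector $a=(a_1,a_2,a_3)\in\mathbb{R}[z]^3$ with
$$
a_1+a_2+a_3=0.
$$
Its degree is the largest of the degrees of the $a_i$.
The indices are read modulo $3$.
At a simple root of the product $a_1a_2a_3$, exactly one $a_i$ vanishes, and $a_{i-1}=-a_{i+1}\neq0$.

\begin{df}
Let $z_0$ be a real simple root of $a_1a_2a_3$ with $a_i(z_0)=0$.
We call $z_0$ elliptic if $a_{i-1}(z_0)>0$, and hyperbolic if $a_{i-1}(z_0)<0$.
Among the simple roots of $a_1a_2a_3$ in $\mathbb{C}-\{0\}$, let $N_+(a)$, $N_-(a)$ and $N_0(a)$ be the numbers of elliptic, hyperbolic and non-real roots respectively.
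Set
$$
N(a)=(N_+(a),N_-(a),N_0(a)).
$$
A triple of degree $D$ is generic if $a_1a_2a_3$ has $3D$ distinct non-zero complex roots.
\end{df}

Inequalities between vectors are understood coordinatewise.
A simple root and its kind persist under a small real perturbation of the triple, even if the degree goes up.
So, if $\deg a\leq D$ and $D\geq 1$, there is a generic triple $a'$ of degree $D$ with $N(a')\geq N(a)$.
Note also that replacing $a$ by $-a$ exchanges $N_+$ and $N_-$.

\begin{lem}\label{LemBlocks}
Let $w_1,\cdots,w_5$ be the vectors in Table 2.
For every $j$ and every $m\geq1$, there is a triple $a$ with $\deg a\leq 2m+1$ and $N(a)\geq mw_j$.
\end{lem}

\begin{table}[h]
\centering
\begin{tabular}{cccccc}
\toprule
$j$ & $1$ & $2$ & $3$ & $4$ & $5$\\
\midrule
$w_j=(w_{j+},w_{j-},w_{j0})$ & $(0,0,6)$ & $(4,0,2)$ & $(5,1,0)$ & $(1,5,0)$ & $(0,4,2)$\\
$\frac1{12}(w_{j+},2w_{j-})$ & $(0,0)$ & $(\frac13,0)$ & $(\frac5{12},\frac16)$ & $(\frac1{12},\frac56)$ & $(0,\frac23)$\\
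\bottomrule
\end{tabular}
\caption{The vectors $w_j$ and the vertices of $\Pi$}
\end{table}

\begin{proof}
For $j=1$, take $a=(z^{2m}+1,\ z^{2m}+2,\ -2z^{2m}-3)$.

Let $j=2$.
The polynomial $(z-1)^{2m}+(z+1)^{2m}$ has $2m$ simple roots, and none of them is real.
Perturb $(z-1)^{2m}$ and $(z+1)^{2m}$ to polynomials $p$ and $q$ of degree $2m$, having $2m$ simple real roots near $1$ and near $-1$ respectively.
For a small perturbation, $p+q$ still has $2m$ simple non-real roots.
Set
$$
a=z\cdot(-p,\ -q,\ p+q).
$$
At a root of $p$, we have $a_3=zq>0$.
At a root of $q$, we have $a_1=-zp>0$.
So these $4m$ roots are elliptic.

Let $j=3$.
Take $p$ of degree $m$ with $m$ simple roots in $\{z>0\}$, and $q$ of degree $m$ with $m$ simple roots in $\{z<0\}$.
Multiplying $q$ by a small non-zero constant, we may assume that each of $p+q$ and $p-q$ has $m$ simple roots in $\{z>0\}$.
The four polynomials $p,q,p+q,p-q$ are pairwise coprime.
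For small $\varepsilon>0$, set
\begin{align}\label{Extremal}
a=z\cdot\big((p+q)^2-\varepsilon,\ \ \varepsilon-(p-q)^2,\ \ -4pq\big).
\end{align}
Its non-zero roots are as follows.
\begin{itemize}
\item[(i)] Near each root of $p+q$, there are two simple real roots of $a_1$. There $a_3$ is close to $4zq^2>0$. These $2m$ roots are elliptic.
\item[(ii)] Near each root of $p-q$, there are two simple real roots of $a_2$. There $a_1$ is close to $4zq^2>0$. These $2m$ roots are elliptic.
\item[(iii)] At a root of $pq$, the polynomial $a_3$ vanishes and $a_2$ has the sign of $-z$. So the $m$ roots of $q$ are elliptic and the $m$ roots of $p$ are hyperbolic.
\end{itemize}
Hence $N(a)=(5m,m,0)$.

The cases $j=4$ and $j=5$ follow from the cases $j=3$ and $j=2$ by changing the sign of $a$.
\end{proof}

The next lemma is an elementary instance of Viro's gluing \cite{V}.

\begin{lem}\label{LemGlue}
Let $E$ and $E'$ be positive even integers.
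Let $a$ and $a'$ be triples with $\deg a<E$ and $\deg a'<E'$.
Then there is a triple $a''$ with $\deg a''<E+E'$ and $N(a'')\geq N(a)+N(a')$.
\end{lem}

\begin{proof}
For $\delta>0$ and $0<\tau\leq1$, set
$$
a''(z)=a(z)+\delta z^Ea'(\tau z).
$$
As $\delta\to0$, this tends to $a$, uniformly in $\tau$.
Fix $\delta$ so small that, for every $\tau$, each root counted in $N(a)$ gives a nearby root of the same kind.
As $\tau\to0$, we have
$$
\tau^Ea''(y/\tau)=\tau^Ea(y/\tau)+\delta y^Ea'(y)\longrightarrow\delta y^Ea'(y).
$$
The factor $\delta y^E$ does not vanish on $\mathbb{C}-\{0\}$, and it is positive on $\mathbb{R}-\{0\}$.
So, for small $\tau$, each root counted in $N(a')$ gives a root of the same kind for $a''$.
These roots tend to infinity as $\tau\to0$.
Hence they are different from the former ones.
\end{proof}

\begin{prop}\label{PropTriple}
Let $n\geq5$ and $(\beta_0,\beta_1)\in\Pi$.
There is a generic triple $a$ of degree $2n$ such that
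$$
|N_+(a)-12n\beta_0|\leq60,\qquad |N_-(a)-6n\beta_1|\leq60.
$$
\end{prop}

\begin{proof}
Write $(\beta_0,\beta_1)$ as a convex combination of the vertices in Table 2, with coefficients $\lambda_1,\cdots,\lambda_5$.
The first two coordinates of $w=n\sum_j\lambda_jw_j$ are $12n\beta_0$ and $6n\beta_1$.
Set $m_j=\lfloor\lambda_j(n-5)\rfloor$ and $w'=\sum_jm_jw_j$.
We have
$$
\sum_j(2m_j+2)\leq2n,\qquad \sum_jm_j\geq n-10.
$$
Apply Lemma \ref{LemBlocks} to each $j$ with $m_j\geq1$, and glue the triples by Lemma \ref{LemGlue}.
After a perturbation, we obtain a generic triple $a$ of degree $2n$ with $N(a)\geq w'$.
(If all $m_j$ vanish, any generic triple of degree $2n$ will do.)

Both $N(a)-w'$ and $w-w'$ have non-negative coordinates, with sum $6n-6\sum_jm_j\leq60$.
Therefore each coordinate of $N(a)-w$ has absolute value at most $60$.
\end{proof}

\section{Bidouble covers}

\subsection{Definition and invariants}

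Let $Q=\mathbb{P}^1\times\mathbb{P}^1$, and let $k,l,n$ be positive integers.
Take real bihomogeneous forms $f,g,h$ of bidegrees
$$
(3,2k),\qquad(3,2l),\qquad(1,2n).
$$
Set $L_1=\mathcal{O}(2,l+n)$, $L_2=\mathcal{O}(2,k+n)$ and $L_3=\mathcal{O}(3,k+l)$.
Let $u_1,u_2,u_3$ be the fibre coordinates of $L_1\oplus L_2\oplus L_3$.
Following \cite{C}, we define $Y=Y(f,g,h)$ by
\begin{align}\label{Cover}
\begin{cases}
u_1^2=gh,\quad u_2^2=fh,\quad u_3^2=fg,\\
u_2u_3=fu_1,\quad u_3u_1=gu_2,\quad u_1u_2=hu_3.
\end{cases}
\end{align}
The projection $\pi:Y\to Q$ is finite of degree $4$, and
$\pi_*\mathcal{O}_Y=\mathcal{O}_Q\oplus L_1^{-1}\oplus L_2^{-1}\oplus L_3^{-1}$.
The group $G\simeq(\mathbb{Z}/2\mathbb{Z})^2$ acts on $Y$ by changing the signs of two of the $u_i$.
This action is defined over $\mathbb{R}$, and it is transitive on the fibres of $\pi$.

Over $\{h\neq0\}$, the system (\ref{Cover}) reduces to
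\begin{align}\label{Local}
u_1^2=gh,\qquad u_2^2=fh,
\end{align}
with $u_3=u_1u_2/h$.
There are similar descriptions over $\{f\neq0\}$ and $\{g\neq0\}$.
In particular, the inertia groups along $\{f=0\}$, $\{g=0\}$ and $\{h=0\}$ are the three subgroups of order $2$ in $G$.

We call $(f,g,h)$ \emph{admissible} if these three curves are smooth, meet pairwise transversally and have no common point.
In this case, $Y$ is smooth by (\ref{Local}).
The following proposition is a special case of the results of \cite{C}.
We include the proof.

\begin{prop}\label{PropInv}
Let $(f,g,h)$ be admissible and set $r=k+l$.
Then $Y$ is connected and simply connected, $K_Y$ is ample, and
$$
\chi(\mathcal{O}_Y)=2n+3r-3,\qquad c_1^2=12(n+r-2),\qquad c_2=12(n+2r-1).
$$
\end{prop}

\begin{proof}
The surface is connected because $H^0(Q,L_i^{-1})=0$ for every $i$.
The branch curve $B=\{fgh=0\}$ has bidegree $(7,2n+2r)$.
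By the ramification formula,
$$
2K_Y=\pi^*(2K_Q+B)=\pi^*\mathcal{O}(3,2n+2r-4).
$$
So $K_Y$ is ample and $K_Y^2=12(n+r-2)$.
From $\chi(\mathcal{O}_Q(-s,-t))=(s-1)(t-1)$, we get
$$
\chi(\mathcal{O}_Y)=1+(l+n-1)+(k+n-1)+2(r-1)=2n+3r-3.
$$
Noether's formula gives $c_2$.

We use the following case of a theorem of Nori (\cite{N}, Proposition 3.27).
On a simply connected smooth projective surface, consider a nodal curve whose irreducible components are smooth and have positive self-intersection.
Then the fundamental group of its complement is abelian.

The three smooth curves in $B$ are ample, hence irreducible.
So the theorem applies, and
$$
\pi_1(Q-B)=H_1(Q-B,\mathbb{Z})=\mathbb{Z}^3/\langle(3,3,1),(2k,2l,2n)\rangle,
$$
where the standard generators are the meridians.
Call this group $M$.
The fundamental group of $Y-\pi^{-1}(B)$ is the kernel of a surjection $M\to G$.
This kernel contains $2M$.
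Since $M/2M=(\mathbb{Z}/2\mathbb{Z})^3/\langle(1,1,1)\rangle$ has order $4$, the kernel is equal to $2M$.
Thus it is generated by the squares of the meridians.
They lift to small loops around the ramification curves, which are contractible in $Y$.
As $\pi_1(Y-\pi^{-1}(B))\to\pi_1(Y)$ is surjective, $Y$ is simply connected.
\end{proof}

\subsection{Betti numbers of the real locus}

We now attach a real surface to a triple.

\begin{thm}\label{ThmReal}
Let $a$ be a generic triple of degree $2n$, and let $k,l\geq1$.
There is an admissible $(f,g,h)$ such that $Y=Y(f,g,h)$ has real points and
$$
b_0(Y(\mathbb{R}))=N_+(a)+\kappa,\qquad b_1(Y(\mathbb{R}))=2N_-(a)+2\kappa
$$
for some $\kappa\in\{0,1,2\}$.
\end{thm}

\begin{proof}
\emph{Step 1: choice of the forms.}
Take vectors $v_1,v_2,v_3$ which span $\mathbb{R}^2$ and satisfy $v_1+v_2+v_3=0$.
We use $v\in\mathbb{R}^2$ as homogeneous coordinates on the first factor of $Q$, and $z$ as an affine coordinate on the second.
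Let $h$ be the form which is linear in $v$ and satisfies
$$
h(v_i,z)=a_i(z)\qquad(i=1,2,3).
$$
The polynomials $a_1$ and $a_2$ are coprime and of degree $2n$.
So $\{h=0\}$ is the graph of a morphism from the second factor to the first, and it is smooth.
Since $2n$ is even, the sign of $a_i$ is well defined on the circle $S=\mathbb{P}^1(\mathbb{R})$.
No $a_i$ vanishes at $z=\infty$.

Set
$$
\gamma_i(t)=(1-t)v_i-tv_{i-1}\qquad(0<t<1).
$$
These three segments parametrize the three arcs of $\mathbb{P}^1(\mathbb{R})-\{[v_1],[v_2],[v_3]\}$.
Let $\varphi(v)$ be a real cubic form with simple zeros at $[v_1],[v_2],[v_3]$.
The linear map $v_i\mapsto v_{i+1}$ has order $3$ and multiplies $\varphi$ by a real constant, so it preserves $\varphi$.
Hence we can choose the sign of $\varphi$ so that $\varphi(\gamma_i(t))>0$ for all $i$ and $t$.

For small $\eta>0$, let $f_\eta(v)$ be a real cubic form vanishing at the three points $[\gamma_i(\eta)]$.
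Let $g_\eta(v)$ be one vanishing at the three points $[\gamma_i(1-\eta)]$.
We normalize them so that both tend to $\varphi$ as $\eta\to0$.
Both are then positive at $\gamma_i(\frac12)$, and the sextic $f_\eta g_\eta$ has six simple real zeros.
It follows that $\{f_\eta g_\eta\geq0\}$ is the union of the three arcs
$$
\{[\gamma_i(t)]\mid\eta\leq t\leq1-\eta\},
$$
and that $f_\eta(\gamma_i(t))\geq0$ and $g_\eta(\gamma_i(t))\geq0$ for these $t$.

As $\eta\to0$, the polynomials $h(\gamma_i(\eta),z)$ and $h(\gamma_i(1-\eta),z)$ tend to $a_i$ and $-a_{i-1}$.
Fix $\eta$ so small that their roots are simple, and their real roots and signs are arranged on $S$ in the same way as those of $a_i$ and $-a_{i-1}$.
Set
$$
f^0=f_\eta(v)(1+z^2)^k,\qquad g^0=g_\eta(v)(1+z^2)^l,\qquad Y^0=Y(f^0,g^0,h).
$$
The conditions of admissibility hold for $(f^0,g^0,h)$ outside the two fibres $z=\pm\sqrt{-1}$.
These fibres have no real points.

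By Bertini's theorem, there are real $(f,g)$ arbitrarily close to $(f^0,g^0)$ such that $(f,g,h)$ is admissible.
The family (\ref{Cover}) is proper over the space of pairs $(f,g)$.
By (\ref{Local}), it is smooth along $Y^0(\mathbb{R})$.
So Ehresmann's theorem shows that $Y(\mathbb{R})$ is diffeomorphic to $Y^0(\mathbb{R})$ when $(f,g)$ is close enough.
It remains to study $Y^0(\mathbb{R})$.

\emph{Step 2: reduction to a region in $Q(\mathbb{R})$.}
By (\ref{Local}), the image $\Omega=\pi(Y^0(\mathbb{R}))$ is the set where $f^0g^0$, $f^0h$ and $g^0h$ are all non-negative.
By Step 1, it is the disjoint union of the three compact surfaces with corners
$$
\Omega_i=\{(t,z)\in[\eta,1-\eta]\times S\mid(1-t)a_i(z)-ta_{i-1}(z)\geq0\}.
$$
The corners of $\Omega_i$ correspond to the real roots of $a_ia_{i-1}$.
So $\Omega$ has $2(N_++N_-)$ corners, where $N_\pm=N_\pm(a)$.
The map $Y^0(\mathbb{R})\to\Omega$ has four points over an interior point, one point over a corner, and two points over any other boundary point.
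Counting the cells of a triangulation, we obtain
\begin{align}\label{Euler}
e(Y^0(\mathbb{R}))=4e(\Omega)-2(N_++N_-).
\end{align}

Let $\Omega'$ be a connected component of $\Omega_i$.
The inequality defining $\Omega_i$ is affine in $t$.
Hence $\Omega'$ has a side on $\{t=\eta\}$ or on $\{t=1-\eta\}$, that is, on $\{f^0=0\}$ or on $\{g^0=0\}$.
Either it also has a side on $\{h=0\}$, or it is the whole annulus.
In both cases, it has sides on at least two of the three branch curves.

The abelian group $G$ permutes the components of the preimage of $\Omega'$ in $Y^0(\mathbb{R})$ transitively.
Their common stabilizer contains the inertia group of every side, so it is the whole of $G$.
Thus this preimage is connected, and
\begin{align}\label{Components}
b_0(Y^0(\mathbb{R}))=b_0(\Omega).
\end{align}

\emph{Step 3: reduction to the circle.}
The non-empty fibres of the projection $\Omega_i\to S$ are closed intervals or points.
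So $\Omega_i$ and its image have the same number of components and the same Euler characteristic.
A fibre is empty exactly when $h(\gamma_i(t),z)$ is negative at both $t=\eta$ and $t=1-\eta$.
By the choice of $\eta$, the image is therefore homeomorphic to $S-U_i$, where
$$
U_i=\{z\in S\mid a_i(z)<0<a_{i-1}(z)\}.
$$

If no $a_i$ vanishes at $z$, the three signs are not all equal, and $z$ lies in exactly one $U_i$.
A root of $a_i$ can lie only in $U_{i-1}$, and it does so if and only if it is hyperbolic.
Hence the open sets $U_1,U_2,U_3$ are disjoint, and their union is the complement of the set of elliptic roots.
In particular, exactly $N_+$ of their components are open arcs.

If $U_i$ is neither empty nor equal to $S$, then $S-U_i$ is a union of closed arcs, as many as there are arcs in $U_i$.
If $U_i$ is empty, then $S-U_i$ is a circle.
If $U_i=S$, then $S-U_i$ is empty.
Let $\kappa\leq2$ be the number of $i$ for which $U_i$ is empty.
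We obtain
$$
b_0(\Omega)=N_++\kappa,\qquad e(\Omega)=N_+.
$$
By (\ref{Euler}) and (\ref{Components}), we have $b_0=N_++\kappa$ and $2b_0-b_1=2N_+-2N_-$.
This gives the formulas.
Finally, if $N_+=0$, then one $U_i$ is equal to $S$, and $\kappa=2$.
So $b_0\geq1$ in every case.
\end{proof}

\begin{rem}
For admissible $(f,g,h)$, the projection of $Y$ to the $z$-line is a fibration by curves of genus $4$.
For fixed $k,l,n$, all the surfaces of Theorem \ref{ThmReal} belong to one complex deformation family, whatever the triple $a$ is.
\end{rem}

\section{Asymptotic range of Betti numbers}

In this section, we combine the results of the preceding sections.

\subsection{Surfaces with ample canonical class}

\begin{thm}\label{ThmMinimal}
Let $n\geq5$ and $r\geq2$.
Consider the simply connected real surfaces with ample canonical class and
$$
c_1^2=12(n+r-2),\qquad c_2=12(n+2r-1).
$$

(1) For every $(\beta_0,\beta_1)\in\Pi$, there is such a surface with real points and
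$$
|b_0-12n\beta_0|\leq62,\qquad|b_1-12n\beta_1|\leq124.
$$

(2) There is such a surface with $b_0\geq5n-5$, and there is one with $b_1\geq10n-10$.
\end{thm}

\begin{proof}
Take $k=1$ and $l=r-1$.
The invariants of the covers are given by Proposition \ref{PropInv}.
Assertion (1) follows from Proposition \ref{PropTriple} and Theorem \ref{ThmReal}.

For (2), take the triple (\ref{Extremal}) with $m=n-1$, and perturb it to a generic triple $a$ of degree $2n$.
Then $N_+(a)=N_-(-a)\geq5n-5$.
Apply Theorem \ref{ThmReal} to $a$ and to $-a$.
\end{proof}

\begin{rem}
For $r=2$, we have $c_2=c_1^2+36$.
The bounds (\ref{SC}) then read $b_0\leq5n+16$ and $b_1\leq10n+32$.
So both are attained up to an additive constant.
\end{rem}

\subsection{Surfaces with the Chern numbers of hypersurfaces}

Blowing up a real point preserves the fundamental group and $b_0$.
It lowers $c_1^2$ by $1$, and it raises each of $c_2$ and $b_1$ by $1$.

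For $i=0,1$, let $B_i(d)$ be the maximum of $b_i(X(\mathbb{R}))$ over all real numerical surfaces $X$ of degree $d$.

\begin{thm}\label{ThmMain}
Let $d\geq10$. The implied constants below are absolute.

(1) For every real numerical surface of degree $d$, the point $(b_0,b_1)$ is at distance $O(d^2)$ from $d^3\Pi$.

(2) For every $(\beta_0,\beta_1)\in\Pi$, there is a real numerical surface $X$ of degree $d$ with
$$
b_0=\beta_0d^3+O(d^2),\qquad b_1=\beta_1d^3+O(d^2).
$$
It is obtained from a surface with ample canonical class by blowing up at most $11$ points.
If $d\equiv0$ or $4\pmod6$, no blow-up is needed.

(3) We have
\begin{align*}
\frac52\binom{d-1}{3}-18\ &\leq\ B_0(d)\ \leq\ \frac{5d^3-18d^2+25d}{12},\\
\frac{5d^3-18d^2+25d}{6}-64\ &\leq\ B_1(d)\ \leq\ \frac{5d^3-18d^2+25d}{6}-1.
\end{align*}
In particular, $B_0(d)=\frac5{12}d^3+O(d^2)$ and $B_1(d)=\frac56d^3+O(d^2)$.
\end{thm}

\begin{proof}
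(1) This follows from Corollary \ref{CorUpper}, (\ref{ChernD}) and (\ref{ChernDiff}).

(2) Choose $j\in\{0,\cdots,11\}$ such that $12$ divides $c_1^2(d)+j$.
By Noether's formula, $12$ also divides $c_2(d)-j$.
If $d\equiv0$ or $4\pmod6$, then $12$ divides $d(d-4)^2$, and so $j=0$.
Define integers $n$ and $r$ by
$$
12(n+r-2)=c_1^2(d)+j,\qquad12(n+2r-1)=c_2(d)-j.
$$
By (\ref{ChernDiff}), we have
$$
12(r+1)=4d^2-10d-2j,\qquad12(n-3)=d(d^2-12d+26)+3j.
$$
For $d\geq10$, these give $r\geq2$, $n\geq5$ and $12n=d^3+O(d^2)$.
Let $X$ be the blow-up at $j$ real points of the surface in Theorem \ref{ThmMinimal} (1).
It has all the required properties.

(3) The upper bounds are (\ref{SC}) for the Chern numbers (\ref{ChernD}).

For the lower bounds, set $\chi=\binom{d-1}{3}+1$.
Choose $r\in\{2,3\}$ and an integer $n$ such that $2n+3r-3=\chi$.
Then $2n\geq\chi-6$, so $n\geq5$.
The surfaces $Y$ of Theorem \ref{ThmMinimal} (2) satisfy $\chi(\mathcal{O}_Y)=\chi$ and
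$$
c_1^2(Y)=6\chi-6r-6\geq c_1^2(d)+2d^2-5d-24\geq c_1^2(d).
$$
Blowing up $c_1^2(Y)-c_1^2(d)$ real points, we obtain numerical surfaces of degree $d$.

The first of them has
$$
b_0\geq5n-5\geq\frac52\chi-20\geq\frac52\binom{d-1}{3}-18.
$$
For the second, note that the right hand side of the second inequality in (\ref{SC}) is equal to $10n+21r-10$ on $Y$.
This exceeds $b_1(Y(\mathbb{R}))$ by at most $21r\leq63$.
Each blow-up at a real point raises both sides of that inequality by $1$.
So the difference is still at most $63$ for the numerical surface.
\end{proof}

\begin{cor}\label{CorHomeo}
Let $d\geq11$ be odd.
Consider the real surfaces $X$ such that $X(\mathbb{C})$ is orientation-preservingly homeomorphic to a smooth surface of degree $d$ in $\mathbb{P}^3(\mathbb{C})$.
The maximal number of components of $X(\mathbb{R})$ is $\frac5{12}d^3+O(d^2)$, and the maximal value of $b_1(X(\mathbb{R}))$ is $\frac56d^3+O(d^2)$.
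\end{cor}

\begin{proof}
We show that these surfaces are exactly the real numerical surfaces of degree $d$.
The oriented homeomorphism type determines the fundamental group, the Euler characteristic and the signature.
So it determines the Chern numbers, which gives one inclusion.

Conversely, let $X$ be a numerical surface of degree $d$.
Its intersection form has the same rank and signature as that of a hypersurface of degree $d$.
Both forms are unimodular and indefinite.
Both are odd, because $c_1^2(d)$ is odd.
Hence they are isomorphic.
By Freedman's theorem \cite{F}, two closed, oriented, simply connected smooth $4$-manifolds with isomorphic intersection forms are orientation-preservingly homeomorphic.

The assertion now follows from Theorem \ref{ThmMain} (3).
\end{proof}

\end{document}
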